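\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Sup}{\mathrm{Sup}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{center}
{\bf\Large Fundamental solutions and sharp Lane--Emden exponents\\[2pt] for nonlinear integral operators in arbitrary cones}
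\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the nonlocal problem
\[
\F(u)=0\ \text{ in }\C_\omega,\qquad u=0\ \text{ in }\rn\setminus\C_\omega,
\]
where $\F$ is any scale invariant Pucci or Isaacs integral operator and $\C_\omega$ is the cone over an arbitrary open set $\omega\subset S^{N-1}$, $N\ge2$. We show that the two fundamental solutions always exist and are unique up to multiples, and we classify all nonnegative solutions in terms of them. This removes the assumptions on the ellipticity constants, the aperture and the smoothness of the cone made by Nornberg, dos Prazeres and Quaas.

We then determine all real $p$ for which
\[
\F(u)+u^p\le0\ \text{ in }\C_\omega,\qquad u\ge0\ \text{ in }\rn
\]
has a positive solution, and give a necessary and sufficient integral condition for nondecreasing nonlinearities. We also obtain a Hopf lemma with the optimal rate and describe the isolated singularities at the vertex.
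\end{abstract}

\noindent\textbf{Keywords.} Nonlinear integral operators; cones; fundamental solutions; Liouville type theorems.

\noindent\textbf{MSC2020.} 35R11, 47G20, 35B53, 35J60, 35D40.

\section{Introduction}

The positive homogeneous solutions of an elliptic equation in a cone dictate how fast other solutions can grow or decay, at the vertex and at infinity. For fully nonlinear operators they take over much of the role of the Green function. In this paper we construct and classify them for nonlinear integral operators in every open cone. We then use them to find the exact range of the Liouville theorem for the Lane--Emden inequality.

Let $N\ge2$, let $\omega\subset S^{N-1}$ be nonempty and open, and put $\C=\C_\omega=\{x\ne0: x/|x|\in\omega\}$. The set $\omega$ may be irregular or disconnected, and it may be the whole sphere. The problem under study is
\begin{equation}\label{P}
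\F(u)=0\ \text{ in }\C,\qquad u=0\ \text{ in }\rn\setminus\C.
\end{equation}
To describe the operators, fix $\alpha\in(0,1)$ and $0<\lambda\le\Lambda$. For even measurable kernels $K$ set
\[
L_K(u)(x)=\int_{\rn}\{u(x+y)+u(x-y)-2u(x)\}K(y)\dd y,\qquad \frac{\lambda}{|y|^{N+2\alpha}}\le K(y)\le\frac{\Lambda}{|y|^{N+2\alpha}}.
\]
We write $\F\in\mathcal E$ if $\F=\inf_i\sup_jL_{K^{i,j}}$ or $\F=\sup_i\inf_jL_{K^{i,j}}$ for a family of such kernels, and $\F(u(r\,\cdot))(x)=r^{2\alpha}\F(u)(rx)$ for all $r>0$. This class contains the Pucci operators $\M^+=\sup_KL_K$ and $\M^-=\inf_KL_K$ and all Isaacs operators with homogeneous kernels.

Solutions of \eqref{P} are nonnegative viscosity solutions, and ``positive'' means positive in $\C$. Some boundary condition is needed, as the solution $(x_N)_+^{\alpha-1}$ for the fractional Laplacian in a half space shows. Since $\omega$ may have irregular boundary points, we impose it in the spirit of Perron: $u$ must be a limit of subsolutions that vanish continuously on the lateral boundary (Definition \ref{defS}). In a Lipschitz cone this just means $u\in C(\rn\setminus\{0\})$. We call $\omega$ \emph{degenerate} if the indicator function $\one_\C$ solves \eqref{P}. This can happen only when $\omega$ has full measure in $S^{N-1}$.

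For second order equations, homogeneous solutions in cones go back to Miller \cite{Mi}. Armstrong, Sirakov and Smart \cite{ASS} proved their existence and uniqueness for positively homogeneous uniformly elliptic operators in smooth cones, and derived Phragm\'en--Lindel\"of and Picard--Bouligand principles.

For linear nonlocal operators one can use potential theory. The Martin kernel of the fractional Laplacian in cones was constructed by Ba\~nuelos and Bogdan \cite{BB}, the Martin representation in arbitrary open sets is in \cite{BKK}, and anisotropic stable processes in fat cones are treated in \cite{Lez}. An analytic proof of uniqueness in $C^1$ cones appears in \cite{CRS}.

The nonlinear nonlocal theory rests on the work of Caffarelli and Silvestre \cite{CS1,CS2,CS3}. Felmer and Quaas \cite{FQ} found the radial fundamental solutions of $\M^\pm$, whose degrees $2\alpha-\tilde N^\pm$ define the dimension-like numbers $\tilde N^\pm$. The result closest to ours is due to Nornberg, dos Prazeres and Quaas \cite[Theorem 1.1]{NPQ} and concerns proper $C^2$ domains $\omega$. It gives a homogeneous solution singular at the vertex if $\tilde N^+>2\alpha$ (or if $\F=\M^-$), and one growing at infinity if $\tilde N^+<2\alpha$ or $\omega$ lies in a hemisphere. Recently Biswas and Quaas \cite{BQ} studied the fractional $p$-Laplacian in $C^2$ cones. They showed that the exterior condition produces decaying supersolutions even when no radial one exists, and they constructed both homogeneous solutions in a range of the parameters. Their operators meet $\mathcal E$ only in the fractional Laplacian.

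Our first theorem needs no assumption on the operator in $\mathcal E$ or on the cone.

\begin{teo}\label{T1}
Let $\F\in\mathcal E$ and let $\omega\subset S^{N-1}$ be nonempty and open. Then \eqref{P} has positive solutions $\phi^+$ and $\phi^-$, homogeneous of degrees $-\beta^+$ and $-\beta^-$, where
\[
-2\alpha<\beta^-\le0\le\beta^+<N,
\]
with the following properties.
\begin{enumerate}[(a)]
\item Every homogeneous solution of \eqref{P} that is not constant in $\C$ is a multiple of $\phi^+$ or $\phi^-$.
\item There is a positive function, homogeneous of degree $-\beta$, with $\F(v)\le0$ in $\C$ and $v\ge0$ in $\rn$ if and only if $\beta^-\le\beta\le\beta^+$.
\item If $\omega$ is nondegenerate, in particular if $S^{N-1}\setminus\omega$ has positive measure, then $\beta^-<0<\beta^+$.
\item If $\omega$ is a proper Lipschitz domain, then it is nondegenerate and $\phi^\pm\in C(\rn\setminus\{0\})$.
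\end{enumerate}
\end{teo}

By (b), the exponents are those defined in \cite{NPQ}. The value $0$ cannot be excluded in general: for the fractional Laplacian and $\omega=S^{N-1}$ one has $\phi^+=|x|^{2\alpha-N}$ and $\phi^-=1$. The two fundamental solutions also describe all the other solutions.

\begin{teo}\label{T2}
Let $\Sol$ be the set of all nonnegative solutions of \eqref{P}.
\begin{enumerate}[(a)]
\item If $\omega$ is nondegenerate, then for each $u\in\Sol$ the limits
\[
a^+(u)=\lim_{\C\ni x\to0}\frac{u(x)}{\phi^+(x)},\qquad a^-(u)=\lim_{x\in\C,\ |x|\to\infty}\frac{u(x)}{\phi^-(x)}
\]
exist, and $u\mapsto(a^+(u),a^-(u))$ is a bijection from $\Sol$ onto $[0,\infty)^2$. Moreover, $u\le v$ if and only if $a^+(u)\le a^+(v)$ and $a^-(u)\le a^-(v)$.
\item If $\omega$ is degenerate, then $\Sol$ consists exactly of the functions $c\one_\C+t\phi^+$ and $c\one_\C+t\phi^-$ with $c,t\ge0$.
\end{enumerate}
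\end{teo}

Thus a nondegenerate cone carries exactly three positive solutions up to dilations and multiples, although sums of solutions need not be solutions.

The proofs in \cite{ASS,NPQ} use degree theory. We construct $\phi^\pm$ instead as limits, in the way Martin kernels are constructed in \cite{BB}, and deduce homogeneity from uniqueness. The main tool is Lemma \ref{key}, a maximum principle for functions with a small negative part, whose constant does not depend on the domain. It is a variant of the boundary Harnack argument of Ros-Oton and Serra \cite{RS}, put in the ``almost positivity'' form used by De Silva and Savin \cite{DS} for local equations.

We turn to the Lane--Emden problem
\begin{equation}\label{LE}
\F(u)+f(u)\le0\ \text{ in }\C,\qquad u>0\ \text{ in }\C,\qquad u\ge0\ \text{ in }\rn.
\end{equation}
For local operators in cones we refer to \cite{BCN,KLMS,AS,Leo}. Define
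\[
p^\pm=1+\frac{2\alpha}{\beta^\pm},\qquad\text{with } p^\pm=\pm\infty\text{ if }\beta^\pm=0.
\]
For $f(u)=u^p$ and $C^2$ cones, nonexistence is obtained in \cite{NPQ} for $0<p\le p^+$ when $\tilde N^+>2\alpha$. It is also obtained there for $p^-\le p\le0$ when $\F=\M^-$ and either $\tilde N^+<2\alpha$ or $\omega$ lies in a hemisphere. For the fractional $p$-Laplacian, the positive threshold is identified in \cite{BQ}. Integral criteria for general $f$ are known for the Laplacian in exterior domains \cite{AGQ} and for the fractional Laplacian in $\rn$ \cite{JS}.

\begin{teo}\label{T3}
Let $\F\in\mathcal E$ and let $\omega\subset S^{N-1}$ be nonempty and open.
\begin{enumerate}[(a)]
\item For $f(u)=u^p$ with $p\in\mathbb R$, problem \eqref{LE} has a solution if and only if $p<p^-$ or $p>p^+$.
\item For $f:(0,\infty)\to(0,\infty)$ continuous and nondecreasing, problem \eqref{LE} has a solution if and only if
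\begin{equation}\label{Dini}
\beta^+>0\qquad\text{and}\qquad\int_0^1\frac{f(t)}{t^{1+p^+}}\dd t<\infty.
\end{equation}
\end{enumerate}
\end{teo}

Monotonicity of $f$ is not required in the setting of \cite{JS}, and we do not know whether it can be dropped in (b). For linear operators the two exponents are related.

\begin{corollary}\label{Cor}
If $\F=L_K$ with $K$ homogeneous, then $\beta^++\beta^-=N-2\alpha$ for every $\omega$. In the half space, \eqref{LE} with $f(u)=u^p$ has a solution if and only if $p<-1$ or $p>\frac{N+\alpha}{N-\alpha}$.
\end{corollary}

For the fractional Laplacian the identity is a known consequence of the Kelvin transform. In the half space, Birindelli, Du and Galise \cite{BDG} proved nonexistence of classical solutions for $1\le p\le\frac{N+\alpha}{N-\alpha}$ and a wider class of linear operators, and showed that this exponent is sharp for the fractional Laplacian.

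Our last result is local. The Hopf lemma in \cite[Theorem 1.4]{NPQ} gives the lower bound $c|x|^{-\beta}$ for each $\beta<\beta^-$, in compact subcones of a cone contained in a half space. For the fractional $p$-Laplacian, the endpoint is reached in compact subcones in \cite{BQ}. We obtain the endpoint up to the lateral boundary, together with an analogue of the classification of singularities in \cite{ASS}.

\begin{teo}\label{T4}
Let $u\ge0$ in $\rn$, with $u>0$ and $\F(u)\le0$ in $\C\cap B_2$.
\begin{enumerate}[(a)]
\item There is $c>0$ such that $u\ge c\,\phi^-$ in $B_1$.
\item If $\omega$ is nondegenerate and $u$ solves \eqref{P} in $B_2$, then exactly one of $u/\phi^+$ and $u/\phi^-$ has a finite positive limit as $x\to0$ in $\C$.
\end{enumerate}
\end{teo}

Section \ref{S2} fixes the notion of solution and contains the comparison and compactness lemmas. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S3}, and the remaining results in Section \ref{S4}.

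\section{Preliminaries}\label{S2}

From now on $\F\in\mathcal E$ and $\omega$ are fixed. A constant is \emph{universal} if it depends only on $N,\alpha,\lambda,\Lambda$. We write $w_+=\max\{w,0\}$ and $w_-=\max\{-w,0\}$. In a statement with superscripts $\pm$, either all upper or all lower signs are to be read. For $r>0$ let
\begin{gather*}
A_r=\{r/2<|x|<2r\},\qquad E_r^+=\{|x|\ge r\},\qquad E_r^-=\{0<|x|\le r\},\\
U_r^+=\{|x|>r/2\},\qquad U_r^-=B_{2r}.
\end{gather*}
The \emph{end} of $E_r^+$ is infinity, and the end of $E_r^-$ is the origin. We measure the size of a function with
\[
I_r^+(w)=r^{-N}\!\int_{B_r}w\dd y,\qquad I_r^-(w)=r^{2\alpha}\!\int_{\rn\setminus B_r}\frac{w(y)}{|y|^{N+2\alpha}}\dd y,\qquad [w]_r=I_r^+(|w|)+I_r^-(|w|).
\]
Note that $I_r^\pm$ integrates over the complement of $E_r^\pm$. We put $[w]=[w]_1$, so that $[w]_r=[w(r\,\cdot)]$, and we denote by $L^1_\alpha$ the space of functions with $[w]<\infty$. By Fubini's theorem,
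\[
\frac{[w]_r}{N+2\alpha}=r^{2\alpha}\int_r^\infty I_s^+(|w|)\,s^{-2\alpha-1}\dd s=r^{-N}\int_0^rI_s^-(|w|)\,s^{N-1}\dd s.
\]
Hence, for $w\in L^1_\alpha$ and $-2\alpha<\beta<N$, in either of the limits $r\to0$ and $r\to\infty$,
\begin{equation}\label{upgrade}
I_r^\pm(|w|)=o(r^{-\beta})\quad\Longrightarrow\quad[w]_r=o(r^{-\beta}).
\end{equation}

The operator $\F$ is translation invariant, positively homogeneous and unaffected by adding constants, and $\M^-(u-v)\le\F(u)-\F(v)\le\M^+(u-v)$. If $\zeta\in L^1_\alpha$ is $C^2$ and nonnegative near $x$, and $\zeta(x)=0$, the evenness of the kernels gives
\begin{equation}\label{touch}
\M^-(\zeta)(x)\ge2\int_{\rn}\frac{\lambda\zeta_+(y)-\Lambda\zeta_-(y)}{|y-x|^{N+2\alpha}}\dd y.
\end{equation}

\begin{definition}
Let $\Omega$ be open and $h\in C(\Omega)$. We say that $\F(u)\le h$ in $\Omega$ if $u\in L^1_\alpha\cap C(\Omega)$ and the following holds. Whenever $V\Subset\Omega$ is a ball and $\varphi\in C^2(\overline V)$ satisfies $\varphi\le u$ in $V$, with equality at $x\in V$, the function $\tilde u$ equal to $\varphi$ in $V$ and to $u$ elsewhere satisfies $\F(\tilde u)(x)\le h(x)$. Subsolutions and solutions are defined accordingly.
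\end{definition}

It suffices to test on small balls $V$. A nonnegative continuous function is a subsolution of $\F=0$ at each of its zeros, because it has a global minimum there. In particular, if $w_-$ is continuous in $\Omega$ and $\M^-(w)\le0$ in $\Omega\cap\{w<0\}$, then $\M^+(w_-)\ge0$ in $\Omega$.

We use the following known results; see \cite{CS1,CS2,CS3} and \cite[Chapter 3]{FR}. Part (ii) follows from \cite[Theorems 2.1 and 2.2]{RS} by covering, and for (iv) see \cite[Theorem 3.2.27]{FR}.

\begin{proposition}\label{tools}
Let $\Omega\subset\rn$ be open.
\begin{enumerate}[(i)]
\item If $\F(u)\ge h_1$ and $\F(v)\le h_2$ in $\Omega$, then $\M^-(v-u)\le h_2-h_1$ in $\Omega$.
\item Let $Q\subset\Omega$ be compact. If $\M^+(w)\ge0$ in $\Omega$, then $\sup_Qw\le C[w]$. If $w\ge0$ in $\rn$ and $\M^-(w)\le0$ in $\Omega$, then $[w]\le C\inf_Qw$. Here $C=C(Q,\Omega,N,\alpha,\lambda,\Lambda)$.
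\item The solutions of $\F(u)=0$ in $\Omega$ with $[u]\le1$ are bounded in a H\"older norm on each compact subset of $\Omega$. A limit of solutions, locally uniform in $\Omega$ and in $L^1_\alpha$, is a solution.
\item Let $\Omega$ be bounded and smooth, and let $g$ be bounded and Lipschitz. There is a unique $u\in C(\rn)$ with $\F(u)=0$ in $\Omega$ and $u=g$ outside $\Omega$. Bounded continuous sub- and supersolutions that are ordered outside $\Omega$ are ordered in $\Omega$.
\end{enumerate}
\end{proposition}

\begin{definition}\label{defS}
Let $U\subset\rn$ be open. All functions below are nonnegative in $\rn$ and belong to $L^1_\alpha$.
\begin{itemize}
\item $\Sup(U)$ is the set of $v$ with $\F(v)\le0$ in $U\cap\C$.
\item $Z(U)$ is the set of $z$ that vanish outside $\C$, are continuous in $U$, and satisfy $\F(z)\ge0$ in $U\cap\C$.
\item $\Sub(U)$ is the set of $u$ that vanish outside $\C$, are continuous in $U\cap\C$, and are limits in $L^1_\alpha$ of elements of $Z(U)$.
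\end{itemize}
We say that $u$ solves \eqref{P} in $U$ if $\F(u)=0$ in $U\cap\C$ and $u\in\Sub(A_s)$ whenever $A_s\subset U$. The set $\Sol$ corresponds to $U=\rn$.
\end{definition}

Every nonnegative viscosity solution of \eqref{P} that is continuous in $\rn\setminus\{0\}$ belongs to $\Sol$. The set $\Sol$ is invariant under dilations and positive multiples. By Proposition \ref{tools}(ii), its nonzero elements are positive in all of $\C$. If $\rn\setminus\C$ has positive measure, then $\F(\one_\C)\le-\M^-(\one_{\rn\setminus\C})<0$ in $\C$, so $\omega$ is nondegenerate.

\begin{lemma}\label{key}
There is a universal $\kappa_0>0$ with the following property. Let $u\in\Sub(U)$, $v\in\Sup(U)$ and $B_{4\rho}(x_0)\subset U$, and set $w(y)=(v-u)(x_0+\rho y)$. If $[w_-]<\kappa_0[w_+]$, then $u\le v$ in $B_\rho(x_0)$.
\end{lemma}

\begin{proof}
The hypothesis is stable under small perturbations of $u$ in $L^1_\alpha$. The conclusion passes to $L^1_\alpha$ limits, since $u$ and $v$ are continuous in $U\cap\C$ and $u=0\le v$ outside $\C$. So we may assume $u\in Z(U)$. Then $(u-v)_+$ is continuous in $U$, because it lies between $0$ and $u$. By Proposition \ref{tools}(i), $\M^-(w)\le0$ in the open set $G=B_4\cap\{w<0\}$. Hence $\M^+(w_-)\ge0$ in $B_4$, and Proposition \ref{tools}(ii) gives
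\[
w_-\le M:=C_0[w_-]\quad\text{in }\overline B_3,
\]
with $C_0$ universal.

Fix a smooth $\eta$ with $0\le\eta\le1$, $\eta=0$ in $B_1$ and $\eta=1$ outside $B_2$. Suppose that $w<0$ somewhere in $B_1$. Then $w_--M\eta$ attains a positive maximum $\mu$ over $\overline B_3$, at a point $x\in B_2\cap G$. The negative function $\varphi=-M\eta-\mu$ satisfies $\varphi\le w$ in $B_3$, with equality at $x$. Take a ball $V\Subset G\cap B_3$ around $x$ and put $\zeta=(w-\varphi)\one_{\rn\setminus V}$. Then $\zeta_+\ge w_+$ and $\zeta_-\le w_-\one_{\rn\setminus B_3}$. The viscosity inequality and \eqref{touch} give
\[
0\ge\M^-(\varphi+\zeta)(x)\ge\M^-(\varphi)(x)+\M^-(\zeta)(x)\ge-CM+c[w_+]-C[w_-]\ge c[w_+]-C'[w_-],
\]
with universal constants. This is impossible if $\kappa_0=c/C'$.
\end{proof}

If $|x_0|=r$ and $\rho=r/8$, then $B_{4\rho}(x_0)\subset A_r$, and $[w(x_0+\rho\,\cdot)]$ is universally comparable with $[w]_r$ for every $w$. So there is a universal $\kappa\in(0,1)$, fixed from now on, such that for $u\in\Sub(A_r)$ and $v\in\Sup(A_r)$,
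\begin{equation}\label{sphere}
[(u-v)_+]_r<\kappa\,[(v-u)_+]_r\quad\Longrightarrow\quad u\le v\ \text{ on }\partial B_r.
\end{equation}
Taking for $v$ any constant larger than $(1+\kappa^{-1})[u]_r/[1]$, we obtain
\begin{equation}\label{bound}
u\le C[u]_r\ \text{ on }\partial B_r\qquad\text{for all }u\in\Sub(A_r).
\end{equation}

\begin{lemma}\label{cont}
Let $x_0\in\partial\C\setminus\{0\}$ satisfy $\limsup_{\rho\to0}\rho^{-N}|B_\rho(x_0)\setminus\C|>0$. Then every $u\in\Sol$ tends to $0$ at $x_0$.
\end{lemma}

\begin{proof}
By \eqref{bound}, $\ell=\limsup_{x\to x_0}u(x)$ is finite. Suppose that $\ell>0$. Let $0<\delta<\ell/2$ and $w=\ell-\delta-u(x_0+\rho\,\cdot)$. As $\rho\to0$,
\[
[w_-]\le\delta[1]+o(1),\qquad [w_+]\ge\tfrac{\ell}{2}\,\rho^{-N}|B_\rho(x_0)\setminus\C|.
\]
For small $\delta$ and a suitable small $\rho$, Lemma \ref{key} gives $u\le\ell-\delta$ near $x_0$, a contradiction.
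\end{proof}

Next we derive a comparison principle in unbounded sets. It requires no ordering outside the set.

\begin{lemma}\label{comp}
Let $u,v\in L^1_\alpha$ be nonnegative, and let $E$ be one of the sets $E_r^+$, $E_r^-$, $\rn\setminus\{0\}$. Assume that:
\begin{enumerate}[(i)]
\item $u\in\Sub(A_s)$ and $v\in\Sup(A_s)$ whenever $u>v$ at some point of $E\cap\partial B_s$;
\item $\limsup(u-v)\le0$ at the end of $E$ (at both $0$ and $\infty$ if $E=\rn\setminus\{0\}$);
\item if $E=E_r^\pm$, then $I_r^\pm((u-v)_+)<\kappa I_r^\pm((v-u)_+)$.
\end{enumerate}
Then $u\le v$ in $E$.
\end{lemma}

\begin{proof}
Suppose that $M=\sup_E(u-v)>0$. By (i), (ii) and \eqref{bound}, $M$ is finite. By (ii), the set $J=\{|x|:x\in E,\ u(x)-v(x)>M/2\}$ is bounded away from $0$ and $\infty$. For $0<\delta<M/4$ put $v_\delta=v+M-\delta$, so that $u-v_\delta\le\delta$ in $E$. We claim that, for $\delta$ small,
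\begin{equation}\label{claim}
[(u-v_\delta)_+]_s<\kappa[(v_\delta-u)_+]_s\quad\text{for all }s\in J.
\end{equation}
If $E=\rn\setminus\{0\}$, the left side is at most $\delta[1]$. The right side has a positive lower bound independent of $\delta$ and $s\in J$, because $v_\delta-u\ge M/4$ outside a fixed annulus.

If $E=E_r^\pm$ and $s\in J$, then $[w\one_{\rn\setminus E}]_s=c_sI_r^\pm(|w|)$ for every $w$, where $c_s=(r/s)^N$ or $c_s=(s/r)^{2\alpha}$ respectively. Since $v_\delta\ge v$,
\[
[(u-v_\delta)_+]_s\le\delta[1]+c_sI_r^\pm((u-v)_+),\qquad [(v_\delta-u)_+]_s\ge c_sI_r^\pm((v-u)_+).
\]
As $\inf_Jc_s>0$, (iii) gives \eqref{claim}.

By \eqref{sphere}, $u\le v_\delta$ on $\partial B_s$ for all $s\in J$. Thus $u-v\le M-\delta$ in $E$, a contradiction.
\end{proof}

The last lemma of this section shows that normalized solutions lose no mass at the vertex or at infinity.

\begin{lemma}\label{compact}
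Let $u_k\ge0$ and $[u_k]=1$. Assume that, for each $R>1$ and each open $\Omega\Subset\C$, all but finitely many $u_k$ satisfy $\F(u_k)=0$ in $\Omega$ and belong to $\Sub(A_s)$ for $1/R\le s\le R$. Then a subsequence converges, in $L^1_\alpha$ and locally uniformly in $\C$, to some $u\in\Sol$ with $[u]=1$.
\end{lemma}

\begin{proof}
By Proposition \ref{tools}(iii), a subsequence converges locally uniformly in $\C$ to a function $u$, which we extend by zero. By \eqref{bound} and dominated convergence, it converges in $L^1$ on every annulus.

Fix a closed ball $Q\subset\C\cap\{1<|x|<2\}$. By Proposition \ref{tools}(ii) and scaling, there is $c>0$ such that, for each $r>0$, we have $\inf_{rQ}u_k\ge c[u_k]_r$ for large $k$. Integrating over $rQ$ yields $c'>0$, independent of $r$ and $k$, with
\[
\int_{B_{2r}\setminus B_r}u_k\ge c'\int_{B_r}u_k,\qquad
\int_{B_{2r}\setminus B_r}\frac{u_k}{|y|^{N+2\alpha}}\ge c'\int_{\rn\setminus B_{2r}}\frac{u_k}{|y|^{N+2\alpha}}.
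\]
Iterating from the unit sphere inwards and outwards, we find for each $j$ and all large $k$ that
\[
\int_{B_{2^{-j}}}u_k+\int_{\rn\setminus B_{2^j}}\frac{u_k}{|y|^{N+2\alpha}}\le(1+c')^{-j}.
\]
The same bound holds for $u$ by Fatou's lemma, so $u_k\to u$ in $L^1_\alpha$. Hence $[u]=1$, and $\F(u)=0$ in $\C$ by Proposition \ref{tools}(iii). Finally, $u$ lies in the closure of each $Z(A_s)$ because $u_k$ does for large $k$.
\end{proof}

\section{The Fundamental Solutions in Open Cones}\label{S3}

We single out the fundamental solutions by a comparison property. A positive $u\in\Sol$ has property $(P^\pm)$ if, for all $r>0$ and all $v\in\Sup(U_r^\pm)$,
\[
I_r^\pm((u-v)_+)<\kappa\,I_r^\pm((v-u)_+)\quad\Longrightarrow\quad u\le v\ \text{ in }E_r^\pm.
\]
This property is preserved by dilations and positive multiples. We also set $\chi(u)=I_1^+(u)/[u]$.

\begin{lemma}\label{exist}
There are positive $\phi^+,\phi^-\in\Sol$ with properties $(P^+)$ and $(P^-)$ respectively. Every number strictly between $\chi(\phi^-)$ and $\chi(\phi^+)$ equals $\chi(u)$ for some positive $u\in\Sol$.
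\end{lemma}

\begin{proof}
Exhaust $\C$ by smooth open sets $D_k\Subset D_{k+1}\Subset\C$. Choose nonnegative, nonzero $g_k^\pm\in C_c^\infty(\C\setminus\overline D_k)$, with $g_k^+$ supported in $B_{1/k}$ and $g_k^-$ supported outside $\overline B_k$. For $\theta\in[0,1]$, solve
\[
\F(u)=0\ \text{ in }D_k,\qquad u=\theta g_k^++(1-\theta)g_k^-\ \text{ outside }D_k,
\]
and let $u_{k,\theta}=u/[u]$. By Proposition \ref{tools}(iv), $u_{k,\theta}$ is nonnegative, continuous and compactly supported in $\C$, and it depends continuously on $\theta$ in $L^1_\alpha$. It is a subsolution off the support of its exterior datum, since it vanishes at such points outside $D_k$. Therefore
\[
u_{k,\theta}\in Z(\{1/k<|x|<k\}),\qquad u_{k,1}\in Z(\{|x|>1/k\}),\qquad u_{k,0}\in Z(B_k).
\]
By Lemma \ref{compact}, along a subsequence $u_{k,1}\to\phi^+$ and $u_{k,0}\to\phi^-$, where $\phi^\pm\in\Sol$ are positive.

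If $\phi^+$ and $v$ satisfy the hypothesis of $(P^+)$, then so do $u_{k,1}$ and $v$ for large $k$. Lemma \ref{comp} gives $u_{k,1}\le v$ in $E_r^+$, and we let $k\to\infty$. The proof of $(P^-)$ is the same.

Finally, let $\xi$ lie strictly between $\chi(\phi^-)$ and $\chi(\phi^+)$. For large $k$ in the subsequence there is $\theta_k$ with $\chi(u_{k,\theta_k})=\xi$. Lemma \ref{compact} applied to $u_{k,\theta_k}$ gives the last assertion.
\end{proof}

For $v\in\Sup(\rn)$ we define $a^\pm(v)=\inf_\C v/\phi^\pm$. We shall see that this agrees with the notation of Theorem \ref{T2}.

\begin{lemma}\label{homog}
The function $\phi^\pm$ is homogeneous of degree $-\beta^\pm$, where $-2\alpha<\beta^-\le0\le\beta^+<N$. If $\beta^\pm=0$, then $\phi^\pm$ is a multiple of $\one_\C$. Moreover,
\begin{align}
v&\ge\frac\kappa2\,\frac{I_r^\pm(v)}{I_r^\pm(\phi^\pm)}\,\phi^\pm\ \text{ in }E_r^\pm&&\text{for }v\in\Sup(U_r^\pm),\label{lower}\\
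[v-a^\pm(v)\phi^\pm]_r&=o(r^{-\beta^\pm})&&\text{for }v\in\Sup(\rn),\label{asym}
\end{align}
where in \eqref{asym} $r\to0$ for the upper sign and $r\to\infty$ for the lower sign.
\end{lemma}

\begin{proof}
Fix a sign and write $I_r=I_r^\pm$, $E_r=E_r^\pm$. Limits in $r$ are taken as in \eqref{asym}, so that $E_r$ exhausts $\rn\setminus\{0\}$. Let $u$ have property $(P^\pm)$, and let $v\in\Sup(U_r^\pm)$ satisfy $v\ge tu$ in $\rn$ for some $t\ge0$. We claim that
\begin{equation}\label{gain}
v\ge(t+\sigma)u\ \text{ in }E_r,\qquad\text{where }\sigma=\frac\kappa2\,\frac{I_r(v-tu)}{I_r(u)}.
\end{equation}
Indeed, if $\sigma>0$, then $w=v-(t+\sigma)u$ satisfies
\[
I_r(w_-)\le\tfrac\kappa2I_r(v-tu),\qquad I_r(w_+)\ge(1-\tfrac\kappa2)I_r(v-tu)>\tfrac12I_r(v-tu),
\]
and $(P^\pm)$ applies to $(t+\sigma)u$. The case $t=0$ gives \eqref{lower}.

Now let $v\in\Sup(\rn)$ and $t=\inf_\C v/u$. Since $\inf_{\C\cap E_r}v/u\to t$, \eqref{gain} shows that
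\begin{equation}\label{ratio}
\frac{I_r(v)}{I_r(u)}\longrightarrow\inf_\C\frac vu.
\end{equation}
If $v$ also has property $(P^\pm)$, we may exchange $u$ and $v$ and obtain $\inf_\C(v/u)\cdot\inf_\C(u/v)=1$. So $v$ is a multiple of $u$.

In particular $\phi^\pm(r\,\cdot)=\gamma(r)\phi^\pm$ for all $r>0$. The function $\gamma$ is continuous and multiplicative, hence $\gamma(r)=r^{-\beta^\pm}$ for some $\beta^\pm$. Since $\phi^\pm\in L^1_\alpha$, we have $-2\alpha<\beta^\pm<N$. By \eqref{lower} with $v=1$, $\phi^\pm$ is bounded in $E_1^\pm$, so $\beta^-\le0\le\beta^+$. Statement \eqref{asym} follows from \eqref{ratio} and \eqref{upgrade}, as $v-a^\pm(v)\phi^\pm\ge0$.

If $\beta^\pm=0$, then $[1-a^\pm(1)\phi^\pm]_r$ is independent of $r$ and tends to $0$. Thus $\phi^\pm$ is constant almost everywhere, and by continuity it is a multiple of $\one_\C$.
\end{proof}

By \eqref{bound} we may normalize $\sup_\omega\phi^\pm=1$, and we do so from now on. The next two lemmas describe solutions near the two ends.

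\begin{lemma}\label{unif}
Let $\phi$ be one of $\phi^\pm$, of degree $-\beta$, and let $a\ge0$. Suppose that $u$ solves \eqref{P} in a neighborhood of $0$ (of $\infty$) and that $[u-a\phi]_r=o(r^{-\beta})$ as $r\to0$ (as $r\to\infty$). Then $u/\phi\to a$ at $0$ (at $\infty$), uniformly in $\C$.
\end{lemma}

\begin{proof}
For $\ep>0$, the function $w=(a+\ep)\phi-u$ satisfies $[w_-]_r=o(r^{-\beta})$ and $[w_+]_r\ge(\ep[\phi]-o(1))r^{-\beta}$. By \eqref{sphere}, $u\le(a+\ep)\phi$ near the point in question. If $0<\ep<a$, the same argument with the subsolution $(a-\ep)\phi$ and the supersolution $u$ gives $u\ge(a-\ep)\phi$ there.
\end{proof}

Together with \eqref{asym}, this shows that for every $u\in\Sol$ and every $\omega$,
\begin{equation}\label{limits}
u/\phi^+\to a^+(u)\ \text{ as }x\to0,\qquad u/\phi^-\to a^-(u)\ \text{ as }|x|\to\infty.
\end{equation}

\begin{lemma}\label{PL}
Let $u$ solve \eqref{P} in $U_1^\pm$, and assume that $u/\phi^\mp\to0$ at the end of $E_1^\pm$. Then $u\le CI_r^\pm(u)$ in $E_r^\pm$ whenever $E_r^\pm\subset E_1^\pm$, with $C$ universal. If $\omega$ is nondegenerate, then $u\to0$ at the end of $E_1^\pm$.
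\end{lemma}

\begin{proof}
Let $M>(1+\kappa^{-1})I_r^\pm(u)/I_r^\pm(1)$ and $\ep>0$. Lemma \ref{comp} applies in $E_r^\pm$ to $u$ and $v=M+\ep\phi^\mp$. Letting $\ep\to0$ gives the first assertion, since $I_r^\pm(1)$ does not depend on $r$.

Hence the upper limit $\ell$ of $u$ at the end is finite, and $[(u-\ell)_+]_r\to0$ as $r$ tends to that end. Suppose that $\ell>0$. Take points $x_j$ tending to the end with $u(x_j)\to\ell$, and let $r_j=|x_j|$. For $0<\delta<\ell$ and large $j$, the conclusion of \eqref{sphere} fails for $v=\ell-\delta$ and $r=r_j$. Therefore
\[
\kappa[(\ell-\delta-u)_+]_{r_j}\le[(u-\ell+\delta)_+]_{r_j}\le\delta[1]+o(1).
\]
As $\delta$ is arbitrary, $u(r_j\,\cdot)\to\ell$ in $L^1_\alpha$. By Lemma \ref{compact}, some nonzero element of $\Sol$ is constant almost everywhere. So $\one_\C\in\Sol$, that is, $\omega$ is degenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
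A direct computation shows that a nonzero nonnegative function in $L^1_\alpha$, homogeneous of degree $-\beta$, has
\[
\chi=\chi_\beta:=\frac{2\alpha+\beta}{N+2\alpha}.
\]

(a) By Lemma \ref{homog}, $\beta^-<0<\beta^+$, and the limits exist by \eqref{limits}. Let $u,v\in\Sol$ satisfy $a^\pm(u)\le a^\pm(v)$ for both signs, and let $\ep>0$. If $a^+(u)>0$, then $u\le(1+\ep)a^+(u)\phi^+\le(1+\ep)v$ near $0$. If $a^+(u)=0$, then $u\to0$ at $0$ by Lemma \ref{PL}. The same alternative holds at infinity. Lemma \ref{comp} in $\rn\setminus\{0\}$ gives $u\le(1+\ep)v$, and so $u\le v$. The converse implication is clear. In particular the map is injective.

The functions $t\phi^+$ and $t\phi^-$ are mapped to $(t,0)$ and $(0,t)$. By Lemma \ref{exist} there is a positive $u\in\Sol$ with $\chi(u)=\chi_0$. It is not a multiple of $\phi^+$ or $\phi^-$, so injectivity forces $a^+(u)>0$ and $a^-(u)>0$. Since
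\[
a^\pm(t\,u(r\,\cdot))=t\,r^{-\beta^\pm}a^\pm(u)
\]
and $\beta^+\ne\beta^-$, the multiples of the dilations of $u$ cover $(0,\infty)^2$.

(b) Now $\rn\setminus\C$ is a null set. Let $u\in\Sol$ and $c=\inf_\C u$. The function $u-c\one_\C=(u-c)_+$ equals $u-c$ almost everywhere, so it solves the equation in $\C$. It belongs to $\Sol$, because $z\in Z(U)$ implies $(z-c)_+\in Z(U)$. We may therefore assume $\inf_\C u=0$ and $u\not\equiv0$.

Applying \eqref{sphere} to a multiple of $\one_\C$ and the supersolution $u$, we get $u\ge c_0[u]_r$ on $\C\cap\partial B_r$, with $c_0>0$ universal. Hence $[u]_{r_j}\to0$ along a sequence $r_j\to\infty$ or $r_j\to0$. Consider the first case. From $u\ge a^-(u)\phi^-$ and $\beta^-\le0$ we get $a^-(u)=0$. Lemma \ref{PL} then gives $u\le C[u]_{r_j}$ in $E_{r_j}^+$, so $u\to0$ at infinity. By \eqref{limits} and Lemma \ref{comp}, $u\le(a^+(u)+\ep)\phi^+$ for every $\ep>0$. Thus $u=a^+(u)\phi^+$. In the second case the same argument gives $u=a^-(u)\phi^-$.

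It remains to show that all the listed functions belong to $\Sol$. For $c\one_\C+t\phi^+$ this is clear if $\beta^+=0$. Otherwise Lemma \ref{exist} provides $u\in\Sol$ with $\chi_0<\chi(u)<\chi_{\beta^+}$. Since $\chi(c\one_\C+t\phi^-)\le\chi_0$, we must have $u=c\one_\C+t\phi^+$ with $c,t>0$. Dilations and multiples then give all pairs $c,t>0$. The family $c\one_\C+t\phi^-$ is treated in the same way.
\end{proof}

Concave powers of supersolutions are used in \cite{NPQ,BQ}. We need the following quantitative version for general concave functions.

\begin{lemma}\label{concave}
Let $\phi$ be one of $\phi^\pm$, of degree $-\beta\ne0$. Let $g\in C([0,\infty))\cap C^2((0,\infty))$ satisfy $g(0)=0$, $g'>0$ and $g''\le0$. Then, for some $c>0$,
\[
\F(g(\phi))\le-c\,|x|^{-2\alpha}\,\tau\,\big(g'(\tau)-g'(2\tau)\big)\ \text{ in }\C,\qquad\text{where }\tau=|x|^{-\beta}.
\]
\end{lemma}

\begin{proof}
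By concavity, $g(\phi)\in L^1_\alpha$. Let $x\in\C$ and $t=\phi(x)\le\tau$. Suppose that $\varphi$ touches $g(\phi)$ from below at $x$, in a ball $V$ so small that $\varphi>0$ and $\phi<3\tau$ in $\overline V$. Then $g^{-1}(\varphi)$ touches $\phi$ from below. Let $\tilde\phi$ equal $g^{-1}(\varphi)$ in $V$ and $\phi$ elsewhere, so that $\F(\tilde\phi)(x)\le0$. Write
\[
g(\tilde\phi)=g(t)+g'(t)(\tilde\phi-t)-\zeta,\qquad \zeta(y)=\int_t^{\tilde\phi(y)}\big(g'(t)-g'(s)\big)\dd s\ge0.
\]
Then $\F(g(\tilde\phi))(x)\le-\M^-(\zeta)(x)$. Since $\beta\ne0$, there is a fixed ball $Q\subset\C$ on which $\phi\ge3$. On the dilated ball $|x|Q$ we have $\tilde\phi=\phi\ge3\tau$, and hence $\zeta\ge\tau(g'(\tau)-g'(2\tau))$. Now apply \eqref{touch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemmas \ref{exist} and \ref{homog} give existence and (c). Part (d) follows from Lemma \ref{cont}.

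For (a), let $u\in\Sol$ be homogeneous and not constant in $\C$. If $\omega$ is nondegenerate, one of the numbers $a^\pm(u)$ is positive by Theorem \ref{T2}(a). The corresponding quotient $u/\phi^\pm$ is homogeneous and has a finite positive limit, so it is constant. If $\omega$ is degenerate, then $u=c\one_\C+t\phi^\pm$ with $t>0$ and $\beta^\pm\ne0$, and homogeneity forces $c=0$.

For (b), the bounds \eqref{lower} along a ray give $\beta^-\le\beta\le\beta^+$. Conversely, $\one_\C$ is a supersolution, and so is $(\phi^\pm)^\theta$ for $0<\theta\le1$ by Lemma \ref{concave}.
\end{proof}

\begin{remark}\rm
The interval $(-2\alpha,N)$ cannot be reduced. Indeed, \eqref{bound} gives $1\le C[\phi^\pm]$, and therefore $(N-\beta^\pm)(2\alpha+\beta^\pm)\le C|\omega|$. So $\beta^+\to N$ and $\beta^-\to-2\alpha$ as $|\omega|\to0$.
\end{remark}

\section{The Liouville Theorem and the Behavior at the Vertex}\label{S4}

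As in \cite{AS,FQ,NPQ}, we combine a cut-off argument with monotone quotients by the fundamental solutions. To reach the critical exponents we apply the cut-off to differences $u-t\phi^\pm$, which may change sign. Fix a ball $V=B_{3\varrho}(e)\Subset\C\cap B_1$ and let $Q=\overline{B_{2\varrho}(e)}$.

\begin{lemma}\label{source}
Let $\M^-(w)\le-h$ in $\C$, where $h\in C(\C)$ is nonnegative. For each $r>0$ there is $x_r\in rQ$ such that
\[
\max\{w(x_r),\ r^{2\alpha}h(x_r)\}\le C\big(I_r^+(w_+)+[w_-]_r\big),
\]
with $C$ independent of $w$, $h$ and $r$.
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. Let $M=C_1(I_1^+(w_+)+[w_-])$. If $C_1$ is large, then $w\ge-M$ in $V$, by Proposition \ref{tools}(ii) applied to $w_-$, and $w\le M$ at some point of $B_\varrho(e)$. Fix a smooth $\eta$ with $0\le\eta\le1$, $\eta=0$ in $B_\varrho(e)$ and $\eta=1$ outside $Q$. The minimum $\mu$ of $w+2M\eta$ over $Q$ is at most $M$ and is attained at some $x\in Q$. In $V\setminus Q$ we have $w+2M\eta\ge M$. So $\varphi=\mu-2M\eta$ touches $w$ from below at $x$ in $V$, and $w(x)\le M$. The function $\zeta=(w-\varphi)\one_{\rn\setminus V}$ satisfies $\zeta_-\le w_-+M$. By \eqref{touch},
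\[
-h(x)\ge\M^-(\varphi)(x)+\M^-(\zeta)(x)\ge-CM.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Since $p^-<0$, part (a) for $p\ge0$ is contained in (b). We prove (b) in Steps 1 and 2, and treat $p<0$ in Steps 3 and 4.

\smallskip
\emph{Step 1: \eqref{Dini} is necessary.} Let $u$ solve \eqref{LE}, and write $\phi=\phi^+$, $\beta=\beta^+$. By Proposition \ref{tools}(ii) there is $c_0>0$ such that $u\ge m(r):=c_0[u]_r$ in $rQ$ for all $r>0$. Lemma \ref{source} with $w=u$ gives $r^{2\alpha}f(m(r))\le C[u]_r$. Since $[u]_r=o(r^{2\alpha})$ as $r\to\infty$ by dominated convergence, it follows that $m(r)\to0$.

Set $q(r)=\inf_{\C\cap E_r^+}u/\phi$. This function is nondecreasing, and it is positive by \eqref{lower}. From $[u]_r\ge q(r)I_r^-(\phi)$ we get
\begin{equation}\label{qm}
q(r)\le Cr^\beta m(r).
\end{equation}
Since $m(r)\to0$, this forces $\beta>0$.

Fix $r$ and let $w=u-q(r)\phi$. Then $w\ge0$ in $E_r^+$, and $w_-(y)\le(q(r)-q(|y|))|y|^{-\beta}$ for $0<|y|<r$. Thus
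\[
[w_-]_r=I_r^+(w_-)\le Cr^{-\beta}J(r),\qquad J(r):=\int_0^1\big(q(r)-q(sr)\big)s^{N-\beta-1}\dd s.
\]
For $t>q(r)$, the conclusion of $(P^+)$ fails for $t\phi$ and $u$, and so its hypothesis fails. Letting $t\downarrow q(r)$, we obtain $\kappa I_r^+(w_+)\le I_r^+(w_-)$. Since $\M^-(w)\le-f(u)$ in $\C$, Lemma \ref{source} gives
\[
r^{2\alpha+\beta}f(m(r))\le CJ(r).
\]
For $R>1$ and $0<s<1$,
\[
\int_1^R\big(q(r)-q(sr)\big)\frac{\dd r}r=\int_{sR}^Rq(r)\frac{\dd r}r-\int_s^1q(r)\frac{\dd r}r\le q(R)\log\frac1s.
\]
Because $\beta<N$, the last two displays and \eqref{qm} imply
\[
Y(R):=\int_1^Rr^{2\alpha+\beta}f(m(r))\frac{\dd r}r\le Cq(R)\le CR^\beta m(R).
\]
As $2\alpha+\beta=\beta p^+$, we deduce that $RY'(R)\ge c\,Y(R)^{p^+}f(m(R))\,m(R)^{-p^+}$. Dividing by $Y^{p^+}$ and integrating, we find
\[
\int_2^\infty\frac{f(m(r))}{m(r)^{p^+}}\frac{\dd r}r\le C\,Y(2)^{1-p^+}<\infty.
\]
Finally, $r^Nm(r)$ is nondecreasing and $r^{-2\alpha}m(r)$ is nonincreasing. So $m$ is locally Lipschitz and $|rm'|\le Nm$. The substitution $t=m(r)$ and the fact that $m(r)\to0$ give
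\[
\int_0^{m(2)}\frac{f(t)}{t^{1+p^+}}\dd t\le N\int_2^\infty\frac{f(m(r))}{m(r)^{p^+}}\frac{\dd r}r<\infty.
\]

\smallskip
\emph{Step 2: \eqref{Dini} is sufficient.} Put $f_1(t)=f(\min\{t,1\})$, and define $g$ by
\[
g(0)=0,\qquad g'(s)=\int_s^\infty\frac{f_1(t)}{t^{1+p^+}}\dd t.
\]
By \eqref{Dini}, $g'$ is bounded, and $g'(s)=O(s^{-p^+})$ at infinity. Hence $g(s)\le C_0\min\{s,1\}$ for some $C_0$. Also $g'(\tau)-g'(2\tau)\ge cf_1(\tau)\tau^{-p^+}$. For $\tau=|x|^{-\beta^+}$ we have $|x|^{-2\alpha}=\tau^{p^+-1}$. By Lemma \ref{concave}, the function $v=g(\phi^+)/C_0\le\min\{\tau,1\}$ therefore satisfies
\[
\F(v)\le-c_1f_1(\tau)\le-c_1f(v)\quad\text{in }\C
\]
for some $c_1>0$. Then $u=v(R\,\cdot)$ solves \eqref{LE} if $c_1R^{2\alpha}=1$.

\smallskip
\emph{Step 3: if $p<0$ and a solution $u$ exists, then $p<p^-$.} The function $w=u-a^-(u)\phi^-$ is nonnegative and satisfies $\M^-(w)\le-u^p$ in $\C$. By \eqref{asym}, $[w]_r=o(r^{-\beta^-})$ as $r\to\infty$. For large $r$, the points given by Lemma \ref{source} thus satisfy
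\[
u(x_r)\le Cr^{-\beta^-},\qquad r^{2\alpha}u(x_r)^p=o(r^{-\beta^-}).
\]
Since $p<0$, it follows that $r^{2\alpha+(1-p)\beta^-}\to0$. This means that $\beta^-<0$ and $p<p^-$.

\smallskip
\emph{Step 4: if $p<p^-$, a solution exists.} Let $\gamma=2\alpha/(1-p)$. Then $0<\gamma<-\beta^-<2\alpha$ and $\gamma-2\alpha=p\gamma$. With $\theta=-\gamma/\beta^-\in(0,1)$, Lemma \ref{concave} gives $\F((\phi^-)^\theta)\le-c|x|^{p\gamma}$ in $\C$. Moreover, $\M^+(|x|^\gamma)$ is a finite multiple of $|x|^{p\gamma}$. So for small $\ep>0$ the function $v=(\phi^-)^\theta+\ep|x|^\gamma$ satisfies
\[
\F(v)\le-\tfrac c2|x|^{p\gamma}\le-\tfrac c2\,\ep^{-p}v^p\quad\text{in }\C.
\]
A large multiple of $v$ solves \eqref{LE}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Let $h\in C_c^\infty(\C)$ be nonnegative and nonzero. The Fourier symbol of $-L_K$ is comparable with $|\xi|^{2\alpha}$, and $2\alpha<N$. So Fourier inversion gives a smooth solution $H$ of $-L_K(H)=h$ in $\rn$, with bounded derivatives and tending to $0$ at infinity. By the maximum principle, $H\ge0$.

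With $D_k$ as in Lemma \ref{exist}, let $G_kh$ be the solution of $-L_K(u)=h$ in $D_k$ that vanishes outside $D_k$. It equals $H$ minus the solution in Proposition \ref{tools}(iv) with exterior datum $H$. It is also the variational solution (see \cite[Chapters 2 and 3]{FR}), so the operator $G_k$ is symmetric. By comparison, $G_kh$ increases to a limit $Gh\le H$ that does not depend on the exhaustion. Consequently $G$ is symmetric, and $G(h(\cdot/r))=r^{2\alpha}(Gh)(\cdot/r)$. By Proposition \ref{tools}(ii) and (iii), $Gh$ is a positive element of $\Sup(\rn)$.

Choose $s$ so that $U_s^\pm$ misses the support of $h$. Lemma \ref{comp} gives $G_kh\le C\phi^\pm$ in $E_s^\pm$, with $C$ independent of $k$, while \eqref{lower} gives $Gh\ge c\phi^\pm$ there. So $Gh$ is comparable with $\phi^+$ near infinity and with $\phi^-$ near $0$. As $r\to\infty$, the two sides of the identity
\[
\int h(x/r)\,Gh(x)\dd x=r^{2\alpha}\int h(x)\,Gh(x/r)\dd x
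\]
are therefore comparable with $r^{N-\beta^+}$ and $r^{2\alpha+\beta^-}$ respectively. Hence $\beta^++\beta^-=N-2\alpha$.

In the half space, $(x_N)_+^\alpha$ solves \eqref{P} (see \cite{RSduke,BDG}). By Theorem \ref{T1}(a), $\beta^-=-\alpha$, and so $\beta^+=N-\alpha$. Theorem \ref{T3}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Part (a) is \eqref{lower} with the lower sign and $r=1$.

For (b), recall that $\beta^-<0<\beta^+$, so at most one of the two limits is finite and positive. Write $\phi=\phi^+$, $\beta=\beta^+$ and $a=\liminf_{\C\ni x\to0}u/\phi$. Since $\phi\le1$ in $E_1^+$, hypothesis (i) of Lemma \ref{comp} holds for the pair $t\phi$, $u+t$, for every $t\ge0$. For $t<a$, that lemma gives $t\phi\le u+t$ in $\rn$. As $\phi$ is unbounded, $a$ is finite, and $W=u+a-a\phi\ge0$.

We claim that $I_r^+(W)=o(r^{-\beta})$ as $r\to0$. Otherwise $I_{r_j}^+(W)\ge\ep I_{r_j}^+(\phi)$ for some $\ep>0$ and some $r_j\to0$. Let $t=a+\kappa\ep/2$. Then $u+t-t\phi\ge W-\frac{\kappa\ep}2\phi$, and as in the proof of \eqref{gain}, hypothesis (iii) of Lemma \ref{comp} holds at $r=r_j$. Hence $t\phi\le u+t$ in every $E_{r_j}^+$, and so in $\rn$. For $a<t'<t$ this gives
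\[
[(t'\phi-u)_+]_r\le t[1],\qquad [(u-t'\phi)_+]_r\ge(t-t')[\phi]\,r^{-\beta}-t[1].
\]
By \eqref{sphere}, $t'\phi\le u$ near $0$, contrary to the definition of $a$. This proves the claim. By \eqref{upgrade} and Lemma \ref{unif}, $u/\phi^+\to a$ as $x\to0$. If $a>0$, we are done.

Suppose that $a=0$. Then $u\to0$ at the origin by Lemma \ref{PL}, and Lemma \ref{comp} gives $u\le C\phi^-$ in $E_1^-$ for large $C$. Together with (a), this shows that $b=\liminf_{\C\ni x\to0}u/\phi^-$ is finite and positive. Let $w=u-b\phi^-$. For each $\ep>0$ we have $w_-\le\ep\phi^-$ near $0$. Since $-\beta^-<2\alpha$, it follows that $I_r^-(w_-)=o(r^{-\beta^-})$ as $r\to0$. For $t>b$ and $r\le1$, the conclusion of $(P^-)$ fails for $t\phi^-$ and $u$. Letting $t\downarrow b$, we get $\kappa I_r^-(w_+)\le I_r^-(w_-)$. Thus $I_r^-(|w|)=o(r^{-\beta^-})$, and \eqref{upgrade} and Lemma \ref{unif} give $u/\phi^-\to b$.
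\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGQ} S. Alarc\'on, J. Garc\'ia-Meli\'an, A. Quaas, Optimal Liouville theorems for supersolutions of elliptic equations with the Laplacian, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 16 (2016), 129--158.

\bibitem{AS} S. N. Armstrong, B. Sirakov, Nonexistence of positive supersolutions of elliptic equations via the maximum principle, \emph{Comm. Partial Differential Equations} 36 (2011), 2011--2047.

\bibitem{ASS} S. N. Armstrong, B. Sirakov, C. K. Smart, Singular solutions of fully nonlinear elliptic equations and applications, \emph{Arch. Ration. Mech. Anal.} 205 (2012), 345--394.

\bibitem{BB} R. Ba\~nuelos, K. Bogdan, Symmetric stable processes in cones, \emph{Potential Anal.} 21 (2004), 263--288.

\bibitem{BCN} H. Berestycki, I. Capuzzo-Dolcetta, L. Nirenberg, Superlinear indefinite elliptic problems and nonlinear Liouville theorems, \emph{Topol. Methods Nonlinear Anal.} 4 (1994), 59--78.

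\bibitem{BDG} I. Birindelli, L. Du, G. Galise, Liouville results for semilinear integral equations with conical diffusion, arXiv:2406.12720.

\bibitem{BQ} R. Biswas, A. Quaas, Fundamental solutions of the fractional $p$-Laplacian in cone-like domains, with applications to Liouville-type theorems and global H\"older regularity, arXiv:2611.07157.

\bibitem{BKK} K. Bogdan, T. Kulczycki, M. Kwa\'snicki, Estimates and structure of $\alpha$-harmonic functions, \emph{Probab. Theory Related Fields} 140 (2008), 345--381.

\bibitem{CRS} L. Caffarelli, X. Ros-Oton, J. Serra, Obstacle problems for integro-differential operators: regularity of solutions and free boundaries, \emph{Invent. Math.} 208 (2017), 1155--1211.

\bibitem{CS1} L. Caffarelli, L. Silvestre, Regularity theory for fully nonlinear integro-differential equations, \emph{Comm. Pure Appl. Math.} 62 (2009), 597--638.

\bibitem{CS2} L. Caffarelli, L. Silvestre, Regularity results for nonlocal equations by approximation, \emph{Arch. Ration. Mech. Anal.} 200 (2011), 59--88.

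\bibitem{CS3} L. Caffarelli, L. Silvestre, The Evans--Krylov theorem for nonlocal fully nonlinear equations, \emph{Ann. of Math.} 174 (2011), 1163--1187.

\bibitem{DS} D. De Silva, O. Savin, A short proof of boundary Harnack principle, \emph{J. Differential Equations} 269 (2020), 2419--2429.

\bibitem{FQ} P. Felmer, A. Quaas, Fundamental solutions and Liouville type theorems for nonlinear integral operators, \emph{Adv. Math.} 226 (2011), 2712--2738.

\bibitem{FR} X. Fern\'andez-Real, X. Ros-Oton, \emph{Integro-Differential Elliptic Equations}, Progress in Mathematics 350, Birkh\"auser, 2024.

\bibitem{JS} M. Jleli, B. Samet, Sharp integral Liouville dichotomy for fractional semilinear inequalities, arXiv:2612.14639.

\bibitem{KLMS} V. Kondratiev, V. Liskevich, V. Moroz, Z. Sobol, A critical phenomenon for sublinear elliptic equations in cone-like domains, \emph{Bull. London Math. Soc.} 37 (2005), 585--591.

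\bibitem{Leo} F. Leoni, Explicit subsolutions and a Liouville theorem for fully nonlinear uniformly elliptic inequalities in halfspaces, \emph{J. Math. Pures Appl.} 98 (2012), 574--590.

\bibitem{Lez} \L. Le\.zaj, Non-symmetric stable processes: Dirichlet heat kernel, Martin kernel and Yaglom limit, arXiv:2310.08570.

\bibitem{Mi} K. Miller, Barriers on cones for uniformly elliptic operators, \emph{Ann. Mat. Pura Appl.} 76 (1967), 93--105.

\bibitem{NPQ} G. Nornberg, D. dos Prazeres, A. Quaas, Fundamental solutions and critical Lane-Emden exponents for nonlinear integral operators in cones, arXiv preprint, 2023.

\bibitem{RSduke} X. Ros-Oton, J. Serra, Boundary regularity for fully nonlinear integro-differential equations, \emph{Duke Math. J.} 165 (2016), 2079--2154.

\bibitem{RS} X. Ros-Oton, J. Serra, The boundary Harnack principle for nonlocal elliptic operators in non-divergence form, \emph{Potential Anal.} 51 (2019), 315--331; arXiv:1610.05666.

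\end{thebibliography}

\end{document}
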